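\documentclass[pre,onecolumn,aps,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Convergence to steady motion and exact range of the power law for a camphor boat at arbitrary viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shimokawa {\it et al.} derived the law $v\propto\mu^{-1/2}$ between the velocity of a fast camphor boat and the viscosity from a one-dimensional reaction-diffusion model. They left open the proof that the steady motion is an attractor. We solve this problem for all parameter values. The forward steady motion is unique, and every solution that eventually does not move backward converges to it exponentially. This includes a boat released from rest on a clean surface. The proof rests on a comparison inequality: if the past velocity stays within a factor $q$ of a constant, then the driving force stays strictly within the factor $q$ of its steady value. We also show that the exponent $-d\ln v/d\ln\mu$ always exceeds $1/2$, bound the error of the power law, and give a necessary and sufficient condition for the law to hold. The convergence extends to long annular channels and to symmetric disks.
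\end{abstract}

\maketitle

\section{Introduction}

Theories of flocks, swarms and traffic usually assume that an isolated individual relaxes to a preferred speed~\cite{Vicsek}. This is not obvious for an object driven by a chemical that it emits itself. The force then depends on the whole past trajectory, and such delayed feedback could produce lasting oscillations, especially together with inertia.

The camphor boat is a standard example. Its physical parameters have been measured~\cite{Suematsu2}, and many boats in one channel form jams and swarms~\cite{Suematsu,Heisler}. Shimokawa, Oho, Tokuda and Kitahata~\cite{SOTK} studied a single boat on glycerol solutions of viscosity $\mu$. Assuming a large and constant velocity, they obtained $v\propto\mu^{-1/2}$ from a reaction-diffusion model, in agreement with their experiments. They observed relaxation to this motion numerically, and noted that its mathematical analysis remained to be done.

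For models of this type, steady solutions and their bifurcations are well studied~\cite{Nagayama,Heisler2}. There are also results on well-posedness and on the existence of special solutions~\cite{Fan,Okamoto}, and center manifold reductions near the onset of motion~\cite{Ei,Ikeda}. Recently, Anderson and Dean~\cite{AD2} treated an overdamped, symmetric point particle on a ring. They showed that its steady speed is unique, derived its linear stability near onset, and examined the stability farther from onset numerically. We know of no proof that a boat of finite size and mass reaches its steady velocity far from onset, which is where the power law applies.

In this paper, we give such a proof for the model of Ref.~\cite{SOTK}, with no restriction on the parameters and no assumption that the initial state is close to the steady one (Theorem~\ref{th:conv}). The main tool is an inequality for the driving force under an arbitrary forward history (Theorem~\ref{th:comp}). We also determine the exact range of the power law (Theorem~\ref{th:power}), and treat long rings and symmetric disks (Theorem~\ref{th:ext}). The work is entirely analytical.

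\section{Mathematical Model}

The camphor disk occupies $|x-X|<r$, and the front of the boat is at $x=X+r+\ell$. With $v=dX/dt$, the model of Ref.~\cite{SOTK} on the infinite line is
\begin{align}
m\frac{dv}{dt}&=-hv+F,\qquad F=\Gamma w\,[c(X-r,t)-c(X+r+\ell,t)],\label{eq:motion}\\
\frac{\partial c}{\partial t}&=D\frac{\partial^2c}{\partial x^2}-ac+f(x-X).\label{eq:field}
\end{align}
Here $c$ is the camphor concentration, and the supply rate $f(\xi)$ equals $f_0$ for $|\xi|<r$ and vanishes elsewhere. The constants are the mass $m$, the friction coefficient $h\propto\mu$, the width $w$, the decrease $\Gamma$ of surface tension per unit concentration, the effective diffusion coefficient $D$, and the loss rate $a$. All parameters are positive, except that we allow $\ell=0$ for a symmetric disk. We put $A=\Gamma wf_0$. The initial concentration $c_0$ is bounded.

As is usual for self-interacting particles~\cite{Grima,AD1}, we eliminate the field. Let $G_\tau(x)=(4\pi D\tau)^{-1/2}e^{-x^2/(4D\tau)}$, and define
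\begin{align}
H_\tau(x)=\int_{-r}^rG_\tau(x-y)\,dy,\qquad
K(\tau,z)=Ae^{-a\tau}[H_\tau(z-r)-H_\tau(z+r+\ell)].
\end{align}
The solution of Eq.~\eqref{eq:field} is
\begin{align}
c(x,t)=e^{-at}(G_t*c_0)(x)+f_0\int_0^te^{-a\tau}H_\tau(x-X(t-\tau))\,d\tau,\label{eq:duhamel}
\end{align}
and therefore
\begin{align}
F(t)=\int_0^tK\big(\tau,X(t)-X(t-\tau)\big)\,d\tau+F_{\rm in}(t).\label{eq:memory}
\end{align}
The contribution of $c_0$ obeys $|F_{\rm in}|\le2\Gamma w\|c_0\|_\infty e^{-at}$. It is nonnegative if $c_0\ge0$ and $c_0$ vanishes ahead of the midpoint $X(t)+\ell/2$. Writing partial derivatives of $K$ as subscripts, we have
\begin{align}
K_\tau=DK_{zz}-aK,\qquad |K|\le Ae^{-a\tau},\qquad |K_z|\le\frac{Ae^{-a\tau}}{\sqrt{\pi D\tau}}.\label{eq:bounds}
\end{align}
Thus $F$ is bounded, and it is Lipschitz in the trajectory with a constant that is locally integrable in $t$. Picard iteration gives a unique solution for all $t\ge0$. Its velocity is bounded, and integration of Eq.~\eqref{eq:motion} gives, as $t\to\infty$,
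\begin{align}
\liminf F\le h\liminf v\le h\limsup v\le\limsup F.\label{eq:limits}
\end{align}

We call a bounded measurable function $p(\tau)$, $\tau>0$, a {\it history}. It represents the velocity a time $\tau$ ago. Its path $z$, force $J$ and response function $R$ are
\begin{align}
z(\tau)=\int_0^\tau p\,d\sigma,\qquad J[p]=\int_0^\infty K(\tau,z(\tau))\,d\tau,\qquad
R(\tau)=\int_\tau^\infty K_z(\sigma,z(\sigma))\,d\sigma.
\end{align}
By Eq.~\eqref{eq:bounds}, $R$ is continuous on $[0,\infty)$ and $|R|\le Ae^{-a\tau}/\sqrt{aD}$. Exchanging the order of integration gives the first variation
\begin{align}
\delta J=\int_0^\infty R(\tau)\,\delta p(\tau)\,d\tau.\label{eq:var}
\end{align}

\section{Theoretical analysis}

\subsection{Force at constant velocity}

We first recall the steady solution~\cite{Nagayama,SOTK}. For $u\ge0$, let
\begin{align}
S=\sqrt{u^2+4aD},\qquad\lambda=\frac{S-u}{2D},\qquad\kappa=\frac{S+u}{2D},\qquad
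\mathcal L=D\partial_\xi^2+u\partial_\xi-a.
\end{align}
The Green function of $-\mathcal L$ is $\mathcal G(\xi)=e^{\lambda\xi}/S$ for $\xi<0$ and $\mathcal G(\xi)=e^{-\kappa\xi}/S$ for $\xi>0$. The profile moving with velocity $u$ is $C_u=\mathcal G*f$. With $E(x)=(1-e^{-x})/x$, the steady force is
\begin{align}
F_s(u)=J[u]=\frac{2rA}{S}\left[E(2r\lambda)-e^{-\kappa\ell}E(2r\kappa)\right].\label{eq:Fs}
\end{align}

\subsection{Force for an arbitrary forward history}

In this subsection $\ell\ge0$. The kernel $K$ is not monotone in $z$, so a faster history may give either a larger or a smaller force. In place of monotonicity we use the concave curve
\begin{align}
\zeta(\tau)=r+\sqrt{2D\tau},
\end{align}
and the following properties, which are proved in Appendix~\ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
For every $\tau>0$:
\begin{itemize}
\item[(K1)] $K$ has the sign of $z+\ell/2$, and $K_z>0$ for $-\ell/2\le z\le r$.
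\item[(K2)] $K_z<0$ for $z\ge\zeta(\tau)$. Moreover, $K(\tau,z_0)>K(\tau,z_1)$ if $r<z_0<z_1$ and $(z_0-r)(z_1-r)\ge2D\tau$.
\item[(K3)] $K_{zz}\le0$ and $K_\tau\le0$ for $0\le z\le\zeta(\tau)$.
\item[(K4)] $zK_z\le K$ for $z\ge0$.
\end{itemize}
\end{lemma}

The next lemma bounds the sensitivity of the force for a special class of histories. We then show that the histories of largest and smallest force belong to this class.

\begin{lemma}\label{lem:gain}
Let $p$ be a history bounded below by a positive constant. Suppose that
\begin{itemize}
\item[(H1)] $p$ is constant, almost everywhere, on each interval on which $R<0$;
\item[(H2)] $z(\tau)\le\zeta(\tau)$ at every zero $\tau>0$ of $R$.
\end{itemize}
Then
\begin{align}
\int_0^\infty p\,|R|\,d\tau<J[p].\label{eq:gain}
\end{align}
\end{lemma}

\pf
The path eventually stays above $\zeta$, so $R<0$ for large $\tau$ by (K2). We split $\{\tau>0:R\ne0\}$ into maximal intervals $(\alpha,\beta)$, exactly one of which is unbounded. Since $K\ge0$ along the path, it suffices to prove
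\begin{align}
\int_\alpha^\beta p\,|R|\,d\tau\le\int_\alpha^\beta K(\tau,z(\tau))\,d\tau\label{eq:piece}
\end{align}
on each interval, with strict inequality on the unbounded one. Note that $R'=-K_z$.

{\it Case 1: $R>0$.} Here $\beta<\infty$, and $zR$ vanishes at both ends. Integration by parts and (K4) give $\int pR=\int zK_z\le\int K$.

{\it Case 2: $R<0$ and $\beta<\infty$.} By (H1), the path is a straight segment of some slope $u$. By (H2), both ends lie in the convex set $\{0\le z\le\zeta(\tau)\}$; this also holds if $\alpha=0$. Hence the whole segment lies in that set, and (K3) gives $dK/d\tau\le uK_z$ along it. Two integrations by parts yield
\begin{align}
-u\int_\alpha^\beta R\,d\tau=-\int_\alpha^\beta(\tau-\alpha)uK_z\,d\tau
\le-\int_\alpha^\beta(\tau-\alpha)\frac{dK}{d\tau}\,d\tau\le\int_\alpha^\beta K\,d\tau.
\end{align}

{\it Case 3: $R<0$ on $(\alpha,\infty)$.} Again $p=u$ is constant. Put
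\begin{align}
U(\sigma,\xi)=K(\alpha+\sigma,z(\alpha)+u\sigma+\xi),\qquad
\psi(\xi)=\int_0^\infty U\,d\sigma,\qquad\chi(\xi)=\int_0^\infty\sigma U\,d\sigma.
\end{align}
The left and right sides of Eq.~\eqref{eq:piece} are $-u\chi'(0)$ and $\psi(0)>0$, and $\psi'(0)=R(\alpha)$.

If $\alpha=0$, then $\psi(\xi)=\Gamma w[C_u(\xi-r)-C_u(\xi+r+\ell)]$. This gives $R(0)=\Gamma w[\lambda C_u(-r)+\kappa C_u(r+\ell)]>0$, which contradicts $R<0$ on $(0,\infty)$. Thus $\alpha>0$, $\psi'(0)=0$, and $K_z(\alpha,z(\alpha))=-R'(\alpha)\ge0$. By (H2), (K3) and (K1), $K(\alpha,\cdot)$ is then nondecreasing on $[-\ell/2,z(\alpha)]$. Since $\partial_\sigma U=\mathcal LU$, we also have
\begin{align}
-\mathcal L\psi=g,\qquad-\mathcal L\chi=\psi,\qquad g(\xi)=K(\alpha,z(\alpha)+\xi).
\end{align}

We claim that $\psi(\xi)\le\psi(0)$ for $\xi\le0$. Otherwise, since $\psi(-\infty)=0$, the maximum of $\psi$ on this half-line exceeds $\psi(0)$ and is attained at some $\xi_0<0$. There $g(\xi_0)\ge a\psi(\xi_0)>0$, so $z(\alpha)+\xi_0>-\ell/2$ by (K1). Hence $-\mathcal L\psi'=g'\ge0$ on $[\xi_0,0]$, and $\psi'$ vanishes at both ends. The maximum principle gives $\psi'\ge0$ on this interval. Thus $\psi(\xi_0)\le\psi(0)$, a contradiction.

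Finally, $\psi\ge0$ for $\xi\ge0$, and $\chi=\mathcal G*\psi$. Therefore
\begin{align}
-u\chi'(0)=\frac uS\left[\int_{-\infty}^0\kappa e^{\kappa y}\psi(y)\,dy-\int_0^\infty\lambda e^{-\lambda y}\psi(y)\,dy\right]
\le\frac uS\,\psi(0)<\psi(0).
\end{align}
This completes the proof.
\eop

A constant history satisfies (H1). It also satisfies (H2), because its path stays above $\zeta$ after crossing it, and $R<0$ from then on. With Eq.~\eqref{eq:var}, we obtain
\begin{align}
u\,|F_s'(u)|\le u\int_0^\infty|R|\,d\tau<F_s(u)\qquad(u>0).\label{eq:linear}
\end{align}
The following theorem is the nonlinear counterpart of this bound. It is a contraction property in Thompson's logarithmic metric~\cite{Thompson}, and its proof uses the bang-bang condition familiar from optimal control~\cite{Pontryagin}.

\begin{theorem}\label{th:comp}
Let $u>0$ and $q>1$. On the histories with $u/q\le p\le qu$, the force $J$ attains a minimum $J^-$ and a maximum $J^+$, and
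\begin{align}
F_s(u)/q<J^-\le J^+<qF_s(u).\label{eq:comp}
\end{align}
\end{theorem}

\pf
The admissible paths form a compact set under locally uniform convergence, and $J$ is continuous on it by Eq.~\eqref{eq:bounds}. Hence both extrema are attained. By Eq.~\eqref{eq:var}, a maximizer has $p=qu$ almost everywhere on $\{R>0\}$, and $p=u/q$ almost everywhere on $\{R<0\}$. For a minimizer the two values are exchanged. Both satisfy (H1).

To check (H2), suppose that $R(\beta)=0$ and $z(\beta)>\zeta(\beta)$. Let $\bar z(\tau)=z(\beta)+qu(\tau-\beta)$ be the fastest continuation of the path. Since $qu\ge z(\beta)/\beta$,
\begin{align}
\bar z(\tau)\ge z(\beta)\,\tau/\beta>\zeta(\beta)\,\tau/\beta\ge\zeta(\tau)\qquad(\tau\ge\beta).\label{eq:above}
\end{align}

For a maximizer, $R'(\beta)>0$ by (K2), so $R$ becomes positive after $\beta$. As long as it is positive we have $z=\bar z$, and then $R'>0$ by Eq.~\eqref{eq:above}. Thus $R$ increases forever, which contradicts $R(\infty)=0$.

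For a minimizer, we have $z(\beta)\le z(\tau)\le\bar z(\tau)$ for $\tau>\beta$, and
\begin{align}
(z(\tau)-r)(\bar z(\tau)-r)\ge\sqrt{2D\beta}\cdot\sqrt{2D\beta}\,\frac\tau\beta=2D\tau.
\end{align}
By (K2), replacing $z$ by $\bar z$ after $\beta$ strictly lowers $K$ wherever the two differ. Minimality forces $z=\bar z$ there. Then $R(\beta)<0$ by Eq.~\eqref{eq:above}, again a contradiction. Hence Eq.~\eqref{eq:gain} holds for every maximizer and every minimizer, for any $q>1$.

Now maximize $J[p]/s$ jointly over $1\le s\le q$ and $u/s\le p\le su$. This set is again compact. Suppose that a maximizing pair has $s>1$, so that $p$ satisfies Eq.~\eqref{eq:gain}. For $0<\theta\le1$, the history $p_\theta=u(p/u)^\theta$ is admissible with $s^\theta$, and
\begin{align}
\left|\frac{d}{d\theta}\ln J[p_\theta]\right|_{\theta=1}
=\frac1{J[p]}\left|\int_0^\infty pR\ln\frac pu\,d\tau\right|<\ln s.\label{eq:theta}
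\end{align}
A slight decrease of $\theta$ therefore increases $J[p_\theta]/s^\theta$, which is impossible. The maximum is thus attained only at $s=1$, where it equals $F_s(u)$. This gives $J^+/q<F_s(u)$. In the same way, Eq.~\eqref{eq:theta} shows that $sJ[p]$ is minimized only at $s=1$, which gives $qJ^->F_s(u)$.
\eop

\subsection{Viscosity dependence of the steady velocity}

The power law of Ref.~\cite{SOTK} states that the velocity is approximately
\begin{align}
v_0=\sqrt{2rA/h}\propto\mu^{-1/2}.
\end{align}
To describe its error, we introduce the decreasing function
\begin{align}
\varepsilon(u)=\frac{2aD}{u^2}+\frac{ar}u+e^{-u\ell/D}E\!\left(\frac{2ru}D\right).
\end{align}

\begin{theorem}\label{th:power}
Let $\ell>0$. For each $h>0$, there is exactly one $v_*>0$ with $hv_*=F_s(v_*)$. It has the following properties.
\begin{itemize}
\item[(i)] With the other parameters fixed, $n=-d\ln v_*/d\ln h$ exceeds $1/2$ for all $h$. It tends to $1/2$ as $h\to0$ and to $1$ as $h\to\infty$. The ratio $v_*/v_0$ decreases strictly from $1$ to $0$.
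\item[(ii)] $1-\varepsilon(v_*)\le(v_*/v_0)^2<1$. If $\varepsilon(v_0/\sqrt2)\le1/2$, then $\varepsilon(v_*)$ may be replaced by $\varepsilon(v_0/\sqrt2)$.
\item[(iii)] Along any sequence of parameter sets, $v_*/v_0\to1$ if and only if
\begin{align}
\frac{aD}{v_*^2}\to0,\qquad\frac{ar}{v_*}\to0,\qquad\frac{D}{v_*(2r+\ell)}\to0.\label{eq:criterion}
\end{align}
\end{itemize}
\end{theorem}

\pf
By Eq.~\eqref{eq:linear}, $F_s(u)/u$ is strictly decreasing. It takes all positive values, since $F_s(0)>0$ and $F_s\le A/a$. This gives a unique $v_*$, which decreases from $\infty$ to $0$ as $h$ increases. We have $n=[1-v_*F_s'(v_*)/F_s(v_*)]^{-1}$, so $n>1/2$ by Eq.~\eqref{eq:linear}, and $n\to1$ as $v_*\to0$. Equation~\eqref{eq:Fs} gives
\begin{align}
\left(\frac{v_*}{v_0}\right)^2=\eta(v_*),\qquad
\eta(u)=\frac{uF_s(u)}{2rA}=\frac uS\left[E(2r\lambda)-e^{-\kappa\ell}E(2r\kappa)\right]<1.\label{eq:eta}
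\end{align}
Clearly $\eta(0)=0$. As $u\to\infty$, we have $\lambda\to0$, $\kappa\to\infty$ and $\eta\to1$. Using $d\lambda/du=-\lambda/S$, $d\kappa/du=\kappa/S$ and $xE'(x)=e^{-x}-E(x)$, we also find $u\eta'\to0$, so $n\to1/2$. This proves (i).

The inequalities $u/S\ge1-2aD/u^2$, $\lambda\le a/u$, $\kappa\ge u/D$ and $E(x)\ge1-x/2$ give $1-\eta\le\varepsilon$. If $\varepsilon(u)\le1/2$ at $u=v_0/\sqrt2$, then $F_s(u)\ge hu$, and so $v_*\ge u$. This proves (ii).

The quantities $u/S$, $E(2r\lambda)$ and $e^{-\kappa\ell}E(2r\kappa)$ lie in $(0,1)$. Hence $\eta\to1$ exactly when they tend to $1$, $1$ and $0$. The first limit means $aD/u^2\to0$, and it implies $\lambda\sim a/u$ and $\kappa\sim u/D$. The other two limits are then the remaining conditions in Eq.~\eqref{eq:criterion}.
\eop

\subsection{Convergence to the steady motion}

We put $\kappa_0=\sqrt{a/D}$ and
\begin{align}
h_1=\frac{A}{\sqrt{a^3D}\,(1-e^{-2r\kappa_0})(1-e^{-\ell\kappa_0})}.
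\end{align}

\begin{theorem}\label{th:conv}
Let $\ell>0$, and let the other parameters be arbitrary positive numbers. Assume any one of the following:
\begin{itemize}
\item[(a)] $v(t)\ge0$ for all sufficiently large $t$;
\item[(b)] $v(0)\ge0$, $c_0\ge0$, and $c_0(x)=0$ for $x>X(0)$;
\item[(c)] $h>h_1$, with arbitrary initial data.
\end{itemize}
Then there are constants $X_\infty$, $M$ and $\nu>0$ such that
\begin{align}
|v(t)-v_*|+|X(t)-v_*t-X_\infty|+\sup_\xi|c(X(t)+\xi,t)-C_{v_*}(\xi)|\le Me^{-\nu t}.\label{eq:conv}
\end{align}
The rate $\nu$ does not depend on the initial data.
\end{theorem}

Condition (b) includes release from rest on a clean surface. Condition (a) is also necessary, so it characterizes the basin of attraction.

\medskip
\pf
{\it Step 1: the velocity stays away from zero.}
Assume (b). For small $t>0$, all displacements are smaller than $\ell/2$. Hence $F>0$ by (K1) and Eq.~\eqref{eq:memory}, and so $v>0$. Afterwards $F$ remains positive as long as $v\ge0$. Thus $v$ cannot return to zero, and (a) holds.

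Assume (c). Equations~\eqref{eq:memory}--\eqref{eq:limits} give $\limsup|v|\le A/(ah)$. The bound on $K_z$ then gives
\begin{align}
\liminf F\ge F_s(0)-\frac A{ah}\int_0^\infty\frac{A\tau e^{-a\tau}}{\sqrt{\pi D\tau}}\,d\tau=F_s(0)\left(1-\frac{h_1}h\right)>0,
\end{align}
where we used $F_s(0)=A(1-e^{-2r\kappa_0})(1-e^{-\ell\kappa_0})/(2a)$. Again (a) holds.

Under (a), let $V=\sup|v|$. By (K1) and $\ell>0$,
\begin{align}
h\liminf v\ge\liminf F\ge\int_0^\infty\min_{0\le z\le V\tau}K(\tau,z)\,d\tau>0.
\end{align}

{\it Step 2: convergence.}
We compare upper and lower limits, as is common for delay equations~\cite{Smith}. By Step 1,
\begin{align}
q=\limsup_{t\to\infty}\max\{v/v_*,\,v_*/v\}
\end{align}
is finite. Suppose that $q>1$. Let $p_t(\tau)$ be the point of $[v_*/q,qv_*]$ nearest to $v(t-\tau)$ for $\tau\le t$, and let $p_t(\tau)=v_*$ for $\tau>t$. For each $\tau$, we have $p_t(\tau)-v(t-\tau)\to0$ as $t\to\infty$. Dominated convergence gives $F(t)-J[p_t]\to0$. Theorem~\ref{th:comp} with $u=v_*$ and Eq.~\eqref{eq:limits} now yield
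\begin{align}
v_*/q<J^-/h\le\liminf v\le\limsup v\le J^+/h<qv_*.
\end{align}
This contradicts the definition of $q$. Hence $v\to v_*$.

{\it Step 3: exponential rate.}
For the constant history $v_*$, Eq.~\eqref{eq:linear} reads $\int|R|<h$. We can therefore choose $0<\nu<a$ such that $\int e^{\nu\tau}|R|\,d\tau<h-m\nu$. The bounds \eqref{eq:bounds} are uniform in $z$. By dominated convergence, there are thus $\delta_0>0$ and $b<h-m\nu$ such that, for any history,
\begin{align}
\sup_\tau e^{-\nu\tau}|p(\tau)-v_*|\le\delta_0\quad\Longrightarrow\quad\int_0^\infty e^{\nu\tau}|R|\,d\tau\le b.\label{eq:ball}
\end{align}

Let $\Delta(t)=v(t)-v_*$ for $t\ge0$ and $\Delta(t)=0$ for $t<0$. Put $N(t)=\sup_{s\le t}e^{-\nu(t-s)}|\Delta(s)|$. Equations~\eqref{eq:memory} and \eqref{eq:var} give
\begin{align}
m\Delta'+h\Delta=\int_0^\infty\bar R_t(\tau)\Delta(t-\tau)\,d\tau+\rho(t),\qquad|\rho(t)|\le M_0e^{-at}.
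\end{align}
Here $M_0=A/a+2\Gamma w\|c_0\|_\infty$, and $\bar R_t$ is the response function of $v_*+\theta\Delta(t-\cdot)$ averaged over $0\le\theta\le1$.

Suppose that $N\le\delta_0$ on $[t_1,t]$. Set $y(s)=e^{\nu(s-t_1)}\Delta(s)$ and $Y=\sup_{s\le t}|y(s)|=e^{\nu(t-t_1)}N(t)$. By Eq.~\eqref{eq:ball}, we have $|my'+(h-m\nu)y|\le bY+M_0e^{-at_1}$ on $[t_1,t]$. Integration gives $Y\le N(t_1)+(bY+M_0e^{-at_1})/(h-m\nu)$, that is,
\begin{align}
N(t)\le\frac{(h-m\nu)N(t_1)+M_0e^{-at_1}}{h-m\nu-b}\,e^{-\nu(t-t_1)}.\label{eq:decay}
\end{align}
By Step 2, $N\to0$. Hence Eq.~\eqref{eq:decay} holds for all $t\ge t_1$ when $t_1$ is large, and $\Delta=O(e^{-\nu t})$.

Integration gives the estimate for $X$. It also gives $|X(t)-X(t-\tau)-v_*\tau|\le{\rm const}\cdot\tau e^{-\nu(t-\tau)}$. We compare Eq.~\eqref{eq:duhamel} with $C_{v_*}(\xi)=f_0\int_0^\infty e^{-a\tau}H_\tau(\xi+v_*\tau)\,d\tau$. Since $|H_\tau'|\le G_\tau(0)$ and $\nu<a$, the estimate for $c$ follows.
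\eop

The same argument covers two related settings. The proofs are given in Appendix~\ref{app:ext}.

\begin{theorem}\label{th:ext}
(i) Let $\ell>0$ and $c_0=0$, and fix $v(0)\ge0$ and the other parameters. On a periodic channel of sufficiently large length $L$, the velocity converges exponentially to a constant $v_L$, and $v_L\to v_*$ as $L\to\infty$.

(ii) Let $\ell=0$ on the infinite line, and assume (b) with $v(0)>0$. Put
\begin{align}
h_c=F_s'(0)=\frac{A\,[1-(1+2r\kappa_0)e^{-2r\kappa_0}]}{2\sqrt{a^3D}}.
\end{align}
If $h<h_c$, then $hu=F_s(u)$ has a unique positive root $v_*$, and Eq.~\eqref{eq:conv} holds. If $h\ge h_c$, then $v\to0$.
\end{theorem}

\section{Discussion}

Theorem~\ref{th:conv} excludes periodic and chaotic modulation of the forward motion for every mass and viscosity. Sustained speed oscillations of an isolated boat moving forward in a long channel must therefore come from effects outside this model.

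Some condition on the direction of motion is needed at low viscosity. Reflection of the steady profile gives
\begin{align}
F_s(-u)=\frac{2rA}S\left[E(2r\kappa)-e^{-\lambda\ell}E(2r\lambda)\right]\sim-\frac{2rA}u\qquad(u\to\infty).
\end{align}
For small $h$, the function $F_s(-u)+hu$ is thus negative at some $u>0$ and positive for very large $u$. A backward steady motion then exists, and the forward one cannot attract all initial states.

Next we consider the range of the power law. In Ref.~\cite{SOTK}, the assumptions behind the law were identified with the single condition $aD/v^2\ll1$. Theorem~\ref{th:power}(iii) shows that this condition is necessary but not sufficient. For example, let $a\to0$ at a fixed velocity $u\ll D/(2r+\ell)$. Then $\eta\simeq u(r+\ell)/D$, so the force is nearly independent of $u$. The exponent is close to $1$, although $aD/u^2\to0$.

We can evaluate the formulas with the values reported for water in Ref.~\cite{SOTK}, namely $D=180$~mm$^2$/s, $a=0.018$~s$^{-1}$ and $r=1.5$~mm. The reported geometry and angular velocity correspond to $\ell=4.5$~mm and $v\simeq74$~mm/s. The three terms of $\varepsilon$ are then about $1\times10^{-3}$, $4\times10^{-4}$ and $0.09$. The main correction thus comes from camphor that diffuses to the front of the boat. Equation~\eqref{eq:eta} gives $v_*/v_0\simeq0.95$ and, at fixed $D$ and $f_0$, $n\simeq0.57$. This supports the power law as an approximation for that experiment, and it quantifies the deviation within the model on the line.

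Our results have two limitations. First, Theorem~\ref{th:ext}(i) gives no explicit minimum length. The annulus of Ref.~\cite{SOTK}, about $0.43$~m around, is shorter than the wake length $v/a\simeq4$~m, and we do not claim convergence for such rings. Second, we used the linear surface tension law and the effective diffusion coefficient of the original model. A nonlinear law can make the onset of motion subcritical~\cite{Heisler2}, and models that resolve the flow give other scaling laws~\cite{Ender}.

\section{Conclusion}

We proved that the forward steady motion of a camphor boat in the one-dimensional model is unique, and that it attracts every eventually forward solution exponentially. This holds for all parameter values and answers the question left open in Ref.~\cite{SOTK}. The $\mu^{-1/2}$ law is a strict upper bound on the velocity that is reached, and Eq.~\eqref{eq:criterion} states exactly when it becomes sharp. Short rings and systems of several boats remain for future work. There a boat enters a wake from behind, so the kernel is no longer positive along forward paths.

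\appendix

\section{Properties of the memory kernel}\label{app:kernel}

We prove Lemma~\ref{lem:kernel}. The function $H_\tau$ is even, and $H_\tau'(x)<0$ for $x>0$. This gives (K1).

Write $K=Ae^{-a\tau}k$. For fixed $\tau$, we measure all lengths in units of $\sqrt{2D\tau}$, and put $x=z-r$ and $d=2r+\ell$. The curve $z=\zeta$ becomes $x=1$. With $\phi(x)=e^{-x^2/2}/\sqrt{2\pi}$, we have
\begin{align}
k=H(x)-H(x+d),\qquad P(x):=-H'(x)=2e^{-r^2/2}\phi(x)\sinh rx.
\end{align}

{\it Proof of (K2).} For $x>0$, we decompose $k=k_1(x)+x\phi(x)\omega(x)$, where
\begin{align}
k_1(x)=H(x)-2re^{-r^2/2}\phi(x),\qquad
\omega(x)=\frac1x\int_{r+\ell}^{3r+\ell}\left(e^{-r^2/2}-e^{-y^2/2-xy}\right)dy.
\end{align}
Here $k_1'=-2e^{-r^2/2}\phi(x)(\sinh rx-rx)<0$. The integrand in $\omega$ is concave in $x$, nonnegative at $x=0$, and positive for $x>0$. Hence $\omega$ is positive and nonincreasing. Since $x\phi(x)$ decreases for $x\ge1$, we get $k_z<0$ there.

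If $0<x_0<x_1$ and $x_0x_1\ge1$, then
\begin{align}
\tfrac12(x_1^2-x_0^2)=x_0x_1\sinh\ln(x_1/x_0)\ge\ln(x_1/x_0).
\end{align}
Thus $x_0\phi(x_0)\ge x_1\phi(x_1)$, and the decomposition shows that $k$ is strictly larger at $x_0$ than at $x_1$.

{\it Proof of (K3).} Since $K\ge0$ and $K_\tau=DK_{zz}-aK$, it suffices to show $k_{zz}\le0$. We distinguish two cases.

Suppose that $k_z=P(x+d)-P(x)<0$ at a point with $-r\le x\le1$. Then $x>0$ by (K1). The function $P'/P=r\coth rx-x$ is strictly decreasing on $(0,\infty)$ and positive on $(0,1]$, so $P'(x)>0$. Because $P(x+d)<P(x)$, the derivative $P'$ is negative somewhere in $(x,x+d)$, and hence also at $x+d$. Thus $k_{zz}=P'(x+d)-P'(x)<0$.

Suppose instead that $k_z\ge0$ and $z\ge0$. We return to the original units and put $\epsilon=(2D\tau)^{-1/2}$ and $s=\epsilon z\ge0$. Then
\begin{align}
k=\int_0^{2r\epsilon}\left[\phi(s-y)-\phi(s+\ell\epsilon+y)\right]dy.
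\end{align}
At fixed $s$, the integrand is nonnegative and nondecreasing in $\epsilon$. Hence $k$ is nonincreasing in $\tau$ at fixed $s$, which means $k_\tau+zk_z/(2\tau)\le0$. Therefore $Dk_{zz}=k_\tau\le0$.

{\it Proof of (K4).} For $0\le z\le\zeta$, concavity gives $zK_z\le K(\tau,z)-K(\tau,0)\le K(\tau,z)$. For $z\ge\zeta$, we have $zK_z<0<K$.

\section{Periodic channel and symmetric disk}\label{app:ext}

{\it Proof of Theorem~\ref{th:ext}(i).} On a ring of length $L>2r+\ell$, Eq.~\eqref{eq:memory} holds with the kernel $K^L(\tau,z)=\sum_{j\in\mathbb Z}K(\tau,z+jL)$. The periodization of $H_\tau$ lies in $[0,1]$, and that of $G_\tau$ is at most $G_\tau(0)+1/L$. Hence
\begin{align}
|K^L|\le Ae^{-a\tau},\qquad|K^L_z|\le Ae^{-a\tau}\left[(\pi D\tau)^{-1/2}+2/L\right].
\end{align}
For each $\tau$, we have $K^L\to K$ and $K^L_z\to K_z$ locally uniformly in $z$ as $L\to\infty$. Dominated convergence has three consequences.

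First, the steady force converges locally uniformly to $F_s$. Since $F_s(u)-hu$ changes sign at $v_*$, there are steady velocities $v_L\to v_*$. Second, Eq.~\eqref{eq:ball} holds for $K^L$ for all large $L$, with a slightly larger $b<h-m\nu$; here we use that the paths allowed in Eq.~\eqref{eq:ball} are uniformly bounded at each $\tau$. Third, by Gronwall's inequality, the velocity on the ring converges to that on the line uniformly on bounded time intervals.

Define $N$ for the ring with $\Delta=v-v_L$. If $|v_L-v_*|\le\delta_0/2$, the derivation of Eq.~\eqref{eq:decay} applies as long as $N\le\delta_0/2$. By Theorem~\ref{th:conv} and the third consequence, we can choose first $t_1$ and then $L$ so large that both $N(t_1)$ and the prefactor in Eq.~\eqref{eq:decay} are below $\delta_0/4$. The continuous function $N$ then never reaches $\delta_0/2$ after $t_1$. Thus Eq.~\eqref{eq:decay} holds for all $t\ge t_1$.

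{\it Proof of Theorem~\ref{th:ext}(ii).} Now $K(\tau,0)=0$ and $h_c=\int_0^\infty\tau K_z(\tau,0)\,d\tau$. The closed form of $h_c$ follows by expanding Eq.~\eqref{eq:Fs} at $u=0$. By Eq.~\eqref{eq:linear}, $F_s(u)/u$ decreases strictly from $h_c$ to $0$, which settles the existence and uniqueness of $v_*$. As long as $v\ge0$, we have $F\ge0$. Hence $v(t)\ge v(0)e^{-ht/m}>0$ for all $t$. Let $V=\sup v$.

Let $h<h_c$, and choose $T$ with $\int_0^T\tau K_z(\tau,0)\,d\tau>h$. By (K1)--(K3), $K(\tau,\cdot)$ first increases and then decreases on $[0,\infty)$. If $t\ge T$ and $v\ge s>0$ on $[0,t]$, it follows that
\begin{align}
F(t)\ge\int_0^T\min\{K(\tau,s\tau),K(\tau,V\tau)\}\,d\tau.
\end{align}
As $s\to0$, the integrand divided by $s$ tends to $\tau K_z(\tau,0)$. By Fatou's lemma, the right side exceeds $hs$ for all small $s$. Take such an $s$ with $s<\min_{[0,T]}v$. At a first time with $v=s$, we would have $dv/dt>0$, which is impossible. Thus $\inf v>0$, and Steps 2 and 3 in the proof of Theorem~\ref{th:conv} apply unchanged.

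Let $h\ge h_c$, and suppose that $\bar v=\limsup v>0$. By (K2) and (K3), $K(\tau,z)\le\min\{z,\zeta(\tau)\}K_z(\tau,0)$ for $z\ge0$. Equation~\eqref{eq:limits} then gives
\begin{align}
h\bar v\le\int_0^\infty\min\{\bar v\tau,\zeta(\tau)\}K_z(\tau,0)\,d\tau<h_c\bar v,
\end{align}
a contradiction. Hence $v\to0$.

\end{document}
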